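\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\ee}{\mathrm e}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}

\title[Noncommutative Rota's theorem below $L(\log L)^2$]{A short proof of the failure of noncommutative Rota's theorem below $L(\log L)^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
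Ghorui, Mondal and Ray showed that the noncommutative Rota theorem is false in $L(\log L)^\alpha$ for $1\le\alpha<2$. We give a short, self-contained proof of their theorem. It rests on one estimate for an explicit average of unitary conjugations on the $N\times N$ matrices, and needs no martingale, dilation, amplification or Borel--Cantelli argument.
\end{abstract}

\maketitle

\section{Introduction and main result}

Consider a Markov operator $T$ which preserves a probability measure $\mu$. Our starting point is Rota's theorem \cite{Rota}.

\begin{theorem}[Rota]
If $f\in L_p(\mu)$ for some $p>1$, then $T^n(T^*)^nf$ has a limit almost everywhere as $n\to\infty$.
\end{theorem}

It is in fact enough that $f\in L\log L$ \cite[Theorem~4]{Bufetov}. For factorizable Markov maps on a finite von Neumann algebra, bilateral almost uniform (b.a.u.) convergence was proved by Anantharaman-Delaroche \cite{AD} in $L_p$, $p>1$, and by Hu \cite{Hu} in $L(\log L)^2$. Answering a question from \cite{AD}, Ghorui, Mondal and Ray \cite{GMR} recently showed that the exponent $2$ cannot be lowered. This note gives a simpler proof of their result, which reads as follows.

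\begin{theorem}[{\cite[Theorem~1.2]{GMR}}]\label{thm:main}
Let $1\le\alpha<2$. One can find a hyperfinite von Neumann algebra $\calM$ with a faithful normal tracial state $\tau$, a factorizable Markov map $T$ on $\calM$, and a positive $x\in L_1(\calM)$ such that
\begin{equation}\label{eq:modular}
\tau\bigl(x[\log(\ee+x)]^\alpha\bigr)\le\frac12
\end{equation}
and
\begin{equation}\label{eq:unbounded}
\sup_{n\ge n_0}\norm{eT^n(T^*)^n(x)e}_\infty=\infty
\end{equation}
whenever $e\in\calM$ is a nonzero projection and $n_0\ge1$. Consequently the sequence $T^n(T^*)^n(x)$ has no b.a.u.\ limit.
\end{theorem}

In our example $\calM$ and $T$ are independent of $\alpha$, and $x$ depends on $\alpha$ only through a scalar factor. The proof has two steps.

\begin{itemize}
\item \emph{A Markov map on $M_N$.} Let $X_N$ be the $N\times N$ matrix with all entries equal to $1$. We define a map $T_N$ which shifts the coordinates with probability $1-1/N$, and with probability $1/N$ applies a discrete Hilbert transform and keeps the diagonal. A direct computation gives
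\[
T_N^n(T_N^*)^n(X_N)\ge\frac{n\,\log^2(N-n)}{16\pi^2N}\,E_{nn},\qquad 1\le n<N,
\]
where $E_{nn}$ is the $n$th diagonal matrix unit.

\item \emph{Tensor product and divergence.} We take $T=\bigotimes_NT_N$ and let $x$ be a weighted sum of the $X_N$. The projections $E_{nn}$ add up to the identity, so no nonzero projection $e$ can be nearly orthogonal to most of them. This gives \eqref{eq:unbounded}.
\end{itemize}

The matrices $X_N$ and the algebra $\bigotimes_NM_N$ were used by Hong and Ricard \cite{HR} to disprove almost uniform convergence of martingales. From \cite{GMR} we take the idea of producing the factor $\log^2N$ by applying a Hilbert matrix to the indicator of an interval and passing to the diagonal, as well as the gluing by tensor products and convexity. The first of these ideas has antecedents in Menshov's example for orthogonal series \cite{Menshov} and in the work of Junge and Xu \cite{JX} on the noncommutative Doob inequality. The new ingredient here is the map $T_N$.

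\smallskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:obstruction} contains a lower bound for compressions. The maps $T_N$ are constructed in Section~\ref{sec:finite}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:gluing}. Section~\ref{sec:comparison} relates the argument to earlier work.

\section{Preliminaries}\label{sec:prelim}

All von Neumann algebras carry a faithful normal tracial state. On the matrix algebra $M_N$ this is the normalized trace $\tr_N$. We write $\delta_1,\dots,\delta_N$ for the standard basis of $\C^N$ and $E_{jk}=\delta_j\delta_k^*$ for the matrix units. For an unbounded operator $y$ we set $\norm y_\infty=\infty$. The function $\Phi_\alpha(t)=t[\log(\ee+t)]^\alpha$, $\alpha\ge1$, is convex and increasing on $[0,\infty)$ and vanishes at $0$.

\begin{definition}
A \emph{Markov map} on $(\calM,\tau)$ is a normal, unital, completely positive, trace-preserving map $T$. Its adjoint $T^*$ for the pairing $(a,b)\mapsto\tau(ab)$ is also a Markov map, and both extend to positive contractions of $L_1(\calM)$. We call $T$ \emph{factorizable} \cite{AD} if $T=j_0^*j_1$ for two normal unital trace-preserving $*$-homomorphisms $j_0,j_1$ from $\calM$ into a finite von Neumann algebra.
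\end{definition}

\begin{definition}
Measurable operators $y_n$ converge \emph{b.a.u.} to a measurable operator $y$ if there are projections $f$, with trace as close to $1$ as we wish, such that $\norm{f(y_n-y)f}_\infty\to0$.
\end{definition}

From now on
\[
(\calM,\tau)=\overline{\bigotimes}_{N\ge2}(M_N,\tr_N)
\]
is the hyperfinite $\mathrm{II}_1$ factor, and $\iota_N:M_N\to\calM$ is the embedding of the factor with index $N$. A map on $M_N$ is \emph{mixed unitary} if it is a convex combination of maps $a\mapsto uau^*$ with $u$ unitary. The next fact is standard; compare \cite{HM} and \cite[Section~2]{GMR}.

\begin{proposition}\label{prop:tensor}
Let $T_N$ be a mixed unitary map on $M_N$ for each $N\ge2$. Then $\calM$ carries a factorizable Markov map $T$ with $T\iota_N=\iota_NT_N$ and $T^*\iota_N=\iota_NT_N^*$ for all $N$.
\end{proposition}

\begin{proof}
Write $T_N(a)=\sum_{\omega\in\Omega_N}\mu_N(\omega)u_\omega au_\omega^*$, where $\mu_N$ is a strictly positive probability on a finite set $\Omega_N$. Give $\calN_N=\ell_\infty(\Omega_N)\otimes M_N$ the trace $\mu_N\otimes\tr_N$, and embed $M_N$ in $\calN_N$ by $a\mapsto(a)_\omega$ and by $a\mapsto(u_\omega au_\omega^*)_\omega$. Taking tensor products over $N$ gives two normal unital trace-preserving $*$-homomorphisms $j_0,j_1$ from $\calM$ into $(\calN,\sigma)=\overline{\bigotimes}_N\calN_N$. Put $T=j_0^*j_1$. For elementary tensors $a=\bigotimes a_N$ and $b=\bigotimes b_N$ with almost all entries equal to $1$,
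\[
\tau(T(a)b)=\sigma(j_1(a)j_0(b))=\prod_N\tr_N(T_N(a_N)b_N).
\]
Hence $T(a)=\bigotimes T_N(a_N)$ and $T^*(b)=\bigotimes T_N^*(b_N)$. The claim follows because $T_N$ and $T_N^*$ are unital.
\end{proof}

\section{An obstruction to b.a.u.\ convergence via orthogonal projections}\label{sec:obstruction}

\begin{lemma}\label{lem:compression}
Let $(p_n)_{n\in J}$ be finitely many pairwise orthogonal projections in $\calM$ with sum $p$. Suppose that $y_n\in L_1(\calM)$ and $y_n\ge\lambda p_n$ for $n\in J$, where $\lambda>0$. Then every projection $e\in\calM$ satisfies
\[
\max_{n\in J}\norm{ey_ne}_\infty\ge\lambda\bigl(\tau(e)-\tau(1-p)\bigr).
\]
\end{lemma}

\begin{proof}
Call the maximum $K$. Since $0\le\lambda ep_ne\le ey_ne$, we have $\norm{p_nep_n}_\infty=\norm{ep_ne}_\infty\le K/\lambda$. Therefore
\[
\tau(e)-\tau(1-p)\le\tau(ep)=\sum_{n\in J}\tau(p_nep_n)\le\frac K\lambda\sum_{n\in J}\tau(p_n)\le\frac K\lambda.\qedhere
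\]
\end{proof}

\section{Finite-dimensional Markov maps and a diagonal estimate}\label{sec:finite}

Fix $N\ge2$ and define $V\in M_N$ by
\[
V_{jk}=\frac1{N\sin\bigl(\pi(k-j+\frac12)/N\bigr)},\qquad 1\le j,k\le N.
\]
This is the finite analogue of the classical Riesz--Titchmarsh matrix $\bigl(1/(\pi(k-j+\frac12))\bigr)_{j,k\in\Z}$.

\begin{lemma}\label{lem:unitary}
The matrix $V$ is unitary.
\end{lemma}

\begin{proof}
For $t\in\R$ consider the unit vector $f_t=N^{-1/2}\bigl(\ee^{\pi i(2l+1)t/N}\bigr)_{l=0}^{N-1}$. If $t-r\notin N\Z$, summing a geometric progression gives
\[
f_r^*f_t=\frac{\ee^{2\pi i(t-r)}-1}{2iN\sin\bigl(\pi(t-r)/N\bigr)}.
\]
Thus $(f_j)_{j=1}^N$ and $(f_{k+1/2})_{k=1}^N$ are orthonormal bases, and their transition matrix has entries $f_j^*f_{k+1/2}=iV_{jk}$.
\end{proof}

Let $s$ be the truncated shift, given by $s\delta_k=\delta_{k+1}$ for $k<N$ and $s\delta_N=0$. Let $\Delta(a)$ denote the diagonal part of $a\in M_N$. We set
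\[
S(a)=sas^*+E_{1N}aE_{N1},\qquad R(a)=\Delta(VaV^*),
\]
and
\begin{equation}\label{eq:TN}
T_N=\Bigl(1-\frac1N\Bigr)S+\frac1N\,R.
\end{equation}
The map $S$ is the average of the conjugations by the two unitaries $s\pm E_{1N}$. The map $R$ is the average of the conjugations by $dV$, where $d$ runs over the diagonal matrices with diagonal entries $\pm1$. So $T_N$ is mixed unitary. We also note that
\begin{equation}\label{eq:shift}
S(a)\ge sas^*\quad\text{and}\quad S^*(a)\ge s^*as\qquad\text{for }a\ge0.
\end{equation}
Finally, put $\eta=\delta_1+\dots+\delta_N$ and $X_N=\eta\eta^*$.

The mechanism of the next proof is as follows. The map $(S^*)^n$ pushes part of $\eta$ off the left end of $\{1,\dots,N\}$, and $S^n$ carries the remaining interval back to the right. If $R$ interrupts the return trip, it creates a diagonal peak at the left endpoint of the interval, and the peak then travels on at the same speed. It therefore arrives at the site $n$, whatever the time of the interruption.

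\begin{proposition}\label{prop:peak}
For $1\le n<N$,
\[
T_N^n(T_N^*)^n(X_N)\ge\frac{n\,\log^2(N-n)}{16\pi^2N}\,E_{nn}.
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:TN} to expand $T_N^n(T_N^*)^n$ into a sum of positive maps, and retain only the $n$ words $S^{n-j}RS^{j-1}(S^*)^n$, $1\le j\le n$. Each has coefficient
\[
\frac1N\Bigl(1-\frac1N\Bigr)^{2n-1}\ge\frac1N\Bigl(1-\frac1N\Bigr)^{2N}\ge\frac1{16N}.
\]
With $L=N-n$, it thus suffices to show that
\begin{equation}\label{eq:word}
S^{n-j}RS^{j-1}(S^*)^n(X_N)\ge\frac{\log^2L}{\pi^2}\,E_{nn},\qquad 1\le j\le n.
\end{equation}
By \eqref{eq:shift} we have $S^{j-1}(S^*)^n(X_N)\ge\xi\xi^*$, where
\[
\xi=s^{j-1}(s^*)^n\eta=\delta_j+\delta_{j+1}+\dots+\delta_{j+L-1}.
\]
Since $0<\sin\theta\le\theta$ for $0<\theta<\pi$,
\[
(V\xi)_j=\sum_{l=0}^{L-1}\frac1{N\sin\bigl(\pi(l+\frac12)/N\bigr)}
\ge\frac1\pi\sum_{l=0}^{L-1}\frac1{l+\frac12}\ge\frac{\log L}{\pi}.
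\]
Hence $R(\xi\xi^*)=\sum_k|(V\xi)_k|^2E_{kk}\ge\pi^{-2}(\log^2L)\,E_{jj}$. As $S^{n-j}(E_{jj})=E_{nn}$, this proves \eqref{eq:word}.
\end{proof}

\section{Gluing the matrix examples}\label{sec:gluing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be the factorizable Markov map which Proposition~\ref{prop:tensor} associates with the maps \eqref{eq:TN}, and write $A_n=T^n(T^*)^n$. Choose weights $w_N\ge0$ such that
\begin{equation}\label{eq:weights}
\sum_Nw_N\le1,\qquad
\sum_Nw_N\frac{\Phi_\alpha(N)}N\le\frac12,\qquad
\limsup_{N\to\infty}w_N\log^2N=\infty.
\end{equation}
For instance, take $w_N=\varepsilon k4^{-k}$ if $N=2^{2^k}$ with $k\ge1$, and $w_N=0$ otherwise. For $N=2^{2^k}$ we have $\Phi_\alpha(N)/N\le2^{\alpha k}$ and $w_N\log^2N=\varepsilon k\log^22$. Since $\alpha<2$, all three conditions hold when $\varepsilon>0$ is small. Define
\[
x=\sum_{N\ge2}w_N\,\iota_N(X_N).
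\]
The series converges in $L_1(\calM)_+$ because $\tr_N(X_N)=1$.

\smallskip
\noindent\textbf{Proof of \eqref{eq:modular}.} The operators $\iota_N(X_N)$ commute, so we may regard them as nonnegative functions on a probability space. Each is $N$ times a projection of trace $1/N$. Convexity, $\Phi_\alpha(0)=0$ and monotone convergence give
\[
\tau(\Phi_\alpha(x))\le\sum_Nw_N\tr_N(\Phi_\alpha(X_N))=\sum_Nw_N\frac{\Phi_\alpha(N)}N\le\frac12.
\]

\smallskip
\noindent\textbf{Proof of \eqref{eq:unbounded}.} Fix a projection $e\ne0$ and $n_0\ge1$, and put $t=\tau(e)/4>0$. Take any $N>n_0/t$ with $w_N>0$, and let $J$ be the set of integers in $[tN,(1-t)N]$. For $n\in J$ we have $n_0\le n<N$, and Proposition~\ref{prop:peak} yields
\[
A_n(x)\ge w_N\,\iota_N\bigl(T_N^n(T_N^*)^n(X_N)\bigr)\ge\lambda_N\,\iota_N(E_{nn}),
\qquad\lambda_N=\frac{t\,w_N\log^2(tN)}{16\pi^2}.
\]
The set $J$ omits at most $2tN+1$ elements of $\{1,\dots,N\}$, so $p=\sum_{n\in J}\iota_N(E_{nn})$ satisfies $\tau(1-p)\le2t+1/N$. By Lemma~\ref{lem:compression},
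\[
\sup_{n\ge n_0}\norm{eA_n(x)e}_\infty\ge\lambda_N\Bigl(2t-\frac1N\Bigr)\ge t\lambda_N.
\]
The last condition in \eqref{eq:weights} gives $\limsup_N\lambda_N=\infty$, and \eqref{eq:unbounded} follows.

\smallskip
\noindent\textbf{Absence of a b.a.u.\ limit.} Suppose that $A_n(x)\to y$ b.a.u. Since $y$ is measurable, there are projections $f,g$ of trace greater than $1/2$ such that $\norm{f(A_n(x)-y)f}_\infty\to0$ and $yg$ is bounded. Then $e=f\wedge g$ is nonzero, and
\[
\norm{eA_n(x)e}_\infty\le\norm{f(A_n(x)-y)f}_\infty+\norm{yg}_\infty.
\]
The right side is bounded for large $n$, which contradicts \eqref{eq:unbounded}.
\end{proof}

\section{Comparison with earlier work}\label{sec:comparison}

In \cite{GMR} the factor $\log^2N$ is first obtained for $QE_mX$, where $(E_mX)$ is a matrix martingale and $Q$ is a further conditional expectation. To arrange $QX=X$, the Hilbert matrix is corrected by a rank-one term and dilated to dimension $2N$. The martingale is then converted into a Rota sequence by adjoining a cyclic coordinate with $N+2$ values, which confines the peaks to a projection of trace $1/(8(N+2))$. This loss is recovered with $N+2$ independent copies and the Borel--Cantelli lemma. A last lemma transfers almost everywhere divergence from an abelian subalgebra to the whole algebra.

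The map \eqref{eq:TN} makes these steps unnecessary. The position of the moving interval already records the time, so no coordinate is adjoined and no trace is lost. The peaks cover almost all of the identity in a single matrix algebra, and Lemma~\ref{lem:compression} applies directly.

\begin{remark}
The same map $T$ gives a counterexample for every Orlicz function $\Phi$ with $\liminf_{t\to\infty}\Phi(t)/(t\log^2t)=0$. Indeed, $\Phi(t)/t$ is nondecreasing, so the lower limit is also zero along the integers. Choose integers $N_2<N_3<\cdots$ with
\[
\log^2N_k\ge4^k,\qquad\Phi(N_k)\le4^{-k}N_k\log^2N_k.
\]
Put $w_{N_k}=2^k/\log^2N_k$, and let all other weights be zero. Then \eqref{eq:weights} holds with $\Phi$ in place of $\Phi_\alpha$, and the proof above gives a positive $x$ satisfying $\tau(\Phi(x))\le1/2$ and \eqref{eq:unbounded}. Together with Hu's theorem \cite{Hu}, this identifies $L(\log L)^2$ as the largest Orlicz space in which the noncommutative Rota theorem holds.
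\end{remark}

\end{document}
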